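# A Short Correctness Proof for Lock-Free Augmented Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatourou and Ruppert showed how to add to a lock-free search tree any fields that can be computed bottom-up, such as subtree sizes. Their proof of linearizability records at every node the sequence of updates that have arrived there, and moves these sequences between nodes when the tree changes shape.

We give a simpler proof for the same algorithms. For a fixed key, we label each node on the key's search path with one number: a time at which that node's information about the key was true. These numbers are always sorted along the path, and the number at the root determines the linearization. A single argument covers the wait-free trie and the lock-free binary search tree, with any augmentation and any read-only queries. We also derive the step bounds.

## 1 Introduction

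A search tree is *augmented* by giving each node extra fields whose values are determined by the node and its children. Subtree sizes, for instance, let a binary search tree (BST) find its $j$th smallest key in one descent. Augmenting a concurrent tree is hard because an update affects the fields of all ancestors of a leaf, and queries must see these changes happen together.

Fatourou and Ruppert [4] solved this problem using single-word compare-and-swap (CAS). Each node points to an immutable augmented tree. An update first changes a leaf and then rebuilds the immutable trees of the leaf's ancestors. A query takes a *snapshot* by reading the root's pointer, and runs sequential code on it.

**Theorem 1 ([4]).** *For every augmentation, the augmented trie and the augmented BST of Section 3 are linearizable implementations of a set with Insert, Delete and arbitrary read-only queries. Queries are wait-free and take one step more than their sequential code takes on the snapshot. If a node's extra fields can be computed in $O(1)$ steps, the following bounds hold.*

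1. *In the trie with $N$ leaves, updates are wait-free. Updates and order-statistic queries take $O(\log N)$ steps.*
2. *In the BST, updates are lock-free and take $O(h+c)$ amortized steps, where $h$ bounds the height of the tree and $c$ is the point contention. Order-statistic queries take $O(h)$ steps.*

The difficult part is linearizability of the BST. The original proof defines an *arrival point* for each update at each node it reaches, which gives every node a sequence of operations and responses. When a leaf is removed, its sequence is handed to other nodes. One must then show that these transfers lose no operation, respect the order of keys, preserve a prefix relation between parents and children, and leave all responses valid.

Our proof has nothing to transfer. Fix a key $k$. The only relevant information at a node is whether its immutable tree contains $k$. We give each node on the search path for $k$ a *stamp*, which is a time when that information agreed with the leaves. The leaf's stamp is the current time, and rebuilding a node copies a stamp from the node below it. The stamps therefore form a sorted list.

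Changes of shape do not disturb this list, because *nodes join a search path only at the bottom, and are up to date about $k$ when they join*. A change thus deletes some entries and appends copies of the current time. We linearize an update on $k$ as soon as the root's stamp reaches the time when the update took effect at the leaves. Eight short claims establish linearizability of both trees, in place of the twenty-eight in Appendices A and D of [4].

## 2 Related Work

The algorithms are those of [4]. From its proof we keep the ideas of linearizing an update when it becomes visible at the root and of arguing about one key at a time. Our base points are essentially its first arrival points, and Invariant 10 is the counterpart of its invariant on the keys that can reach a subtree. The new ingredient is the sorted list of stamps, which replaces all other arrival points and the sequences of operations.

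Propagating information by trying a CAS twice at each node is due to Afek, Dauber and Touitou [1], and was used in Jayanti's $f$-arrays [5]. Lemma 6(a) is their argument. The underlying BST is that of Ellen, Fatourou, Helga and Ruppert [3]. We import only the three properties of this unaugmented tree listed in Section 3.3. Observation 2 and Lemma 3 are variants of facts in [3, 4], which we reprove. Lemma 3 is a hindsight lemma in the sense of O'Hearn et al. [6].

Timestamps that exist only in a proof are a common device. For example, Patel et al. [7] compare timestamps of copies of a key along a search path to verify multicopy search structures.

Wrench et al. [10] recently extended the technique of [4] to a balanced tree. Their account of the correctness of the unbalanced BST is also in terms of arrival points, and we know of no other proof of Theorem 1. Sela and Petrank [8] support aggregate queries with a different, lock-based design.

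## 3 The Augmented Trees

Both structures represent an initially empty set of keys from an ordered universe $U$. We number the steps of an execution, including invocations and responses, from 1. *Time* $t$ is the configuration after step $t$, and time 0 is the initial configuration.

### 3.1 Versions and Propagation

The shared structure is a leaf-oriented BST of *Nodes* with a fixed internal root, *Root*. Keys in the left subtree of a Node $x$ are less than $x.key$, and keys in its right subtree are at least $x.key$.

The field $x.version$ points to an immutable *Version*, which has a key, the extra fields and, unless it is a leaf, two child Versions. When a Node enters the tree, initially or later, its Version tree is a correctly augmented copy of its subtree. The Versions of internal Nodes are changed only by the following code.

```
Refresh(x)
1   old ← x.version
2   repeat  y ← x.left;   vL ← y.version  until x.left = y
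3   repeat  y ← x.right;  vR ← y.version  until x.right = y
4   new ← a newly allocated Version with key x.key, children vL and vR,
          and extra fields computed from these
5   return CAS(x.version, old, new)

Propagate(stack)
6   while stack is not empty
7       pop x from stack
8       if not Refresh(x) then Refresh(x)
```

An execution of line 8 is a *double refresh* of $x$. Every update calls Propagate before returning, even if it returns false. We list stacks in the order they were pushed, beginning with *Root*. A query reads $Root.version$ and runs its sequential code on that Version tree.

### 3.2 Wait-Free Trie

Here $U=\{0,\dots,N-1\}$, where $N\ge2$ is a power of two, and the Nodes form a fixed perfect tree with one leaf per key. The Version of a leaf holds a bit that says whether its key is present.

Insert($k$) reads the Version of leaf $k$. If the bit is 0, it tries once to CAS in a new Version with bit 1. It then calls Propagate on the leaf's proper ancestors, and returns true exactly when it performed a successful CAS on the leaf. Delete($k$) is symmetric.

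The key of an internal Node is the smallest key in its right subtree. By induction on height, each Version tree has the shape of its Node's subtree, so keys need not be stored. The tests on lines 2 and 3 always succeed and can be omitted.

### 3.3 Lock-Free BST

The initial tree consists of *Root* and two leaves with sentinel keys larger than all of $U$. The Version of a leaf never changes.

An update on $k$ runs the algorithm of [3]. It searches for $k$, repeatedly reading the appropriate child of the top Node of its stack and pushing that child if it is internal. If an Insert reaches a leaf with key $k$, or a Delete reaches a leaf with another key, it calls Propagate and returns false.

Otherwise the update attempts to change the tree; a Delete first pops the leaf's parent. After a failed attempt, it pops some Nodes and resumes its search from the top of the stack. After a successful attempt, it calls Propagate and returns true.

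The augmentation writes to no field used by [3], so the following results of that paper still apply.

- **(B1)** The tree is always a BST. A Node's child pointer changes only while the Node is in the tree, and only in one of two ways. An Insert($k$) replaces a leaf with key $k'\ne k$ by a new internal Node having two new leaves with keys $k$ and $k'$. A Delete($k$) replaces the parent of a leaf with key $k$ by that leaf's sibling.
- **(B2)** Each update causes at most one change, possibly through a helper, and its attempt succeeds exactly when it causes one. The change occurs after its last search and before it calls Propagate. The pointer changed belongs to the top Node of its stack.
- **(B3)** Without the augmentation, updates take $O(h+c)$ amortized steps.

## 4 Correctness

Fix an execution of either structure. Let $T_t$ be the tree of Nodes reachable from *Root* at time $t$, and let $P_k(t)$ be the path from *Root* to a leaf that a search for $k$ would follow in $T_t$. By (B1), a Node that leaves the tree never returns.

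A Version *contains* $k\in U$ if its tree has a leaf with key $k$ (and bit 1, in the trie). Let $S_t$ be the set of keys contained in the Versions of the leaves of $T_t$. Thus $k\in S_t$ exactly when the Version of the last Node of $P_k(t)$ contains $k$.

### 4.1 Facts About the Node Tree

A Node *joins* $P_k$ at the first time it is on that path. We begin by describing how a search path evolves.

**Observation 2.** *Let $k$ be any key, possibly a sentinel. A step changes $P_k$ only by dropping Nodes that leave the tree and appending Nodes at the bottom. If a Node of $T_{t-1}$ joins $P_k$ at time $t$, then $k\notin S_t$.*

*Proof.* Paths in the trie never change. In the BST, an insertion affects $P_k$ only if it replaces the path's leaf, and then two new Nodes are appended.

The deletion of a leaf $\ell$ with parent $p$ affects $P_k$ only if $p$ is on it. If the path continues to $\ell$'s sibling, then $p$ is simply dropped. Otherwise $p$ and $\ell$ are dropped, and a path starting at the sibling is appended. In this last case $\ell$ was the only leaf that could have key $k$, so $k\notin S_t$. ∎

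In particular, once a Node joins $P_k$, it stays there until it leaves the tree, and it gains no ancestors. The next lemma uses this to handle searches that pass through removed Nodes.

**Lemma 3.** *Suppose the search of a BST update on $k$ reaches a Node $y$, with stack $L$ before $y$ is pushed. At some time between the update's invocation and that moment, $y$ was on $P_k$ and the Nodes above $y$ formed a subsequence of $L$.*

*Proof.* We use induction along the search. For *Root*, take the invocation. Otherwise $y$ is read, at some time $r$, from the top Node $x$ of $L$. The stack beneath $x$ is as it was when $x$ was reached. Let $d$ be the time given by the claim for $x$, and let $d'$ be the last time in $[d,r]$ when $x$ is in the tree. By Observation 2, the claim for $x$ also holds at $d'$. By (B1), $x$ has the same children at $d'$ as at $r$. So $y$ follows $x$ on $P_k(d')$. ∎

We can now say when an update takes effect at the leaves.

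**Definition 4.** The *base point* of an update is the following time.

1. If the update changes a trie leaf or causes a change to the BST, it is the time of that change.
2. If the search of a BST update finds that no change is needed, it is a time given by Lemma 3 for the leaf reached.
3. If a trie update finds that no change is needed, it is the time of its read of the leaf's Version. If its CAS on the leaf fails, it is the time of the first change to the leaf after that read.

The *base order* sorts updates by base point. In a tie, the update of Part 1, if any, comes first.

**Lemma 5.**

(a) *Performing the updates with base points at most $t$ sequentially, in base order, produces $S_t$ and gives each completed update its actual response.*

(b) *If an update on $k$ calls Propagate, its base point $s$ lies between its invocation and that call. The internal Nodes of $P_k(s)$ that joined before $s$ form a subsequence of the stack it passes.*

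*Proof.* (a) The set $S_t$ changes only at the steps of Part 1. Each of these adds an absent key or removes a present one, for an update whose response is true. In Parts 2 and 3 the response is false, and at the base point the leaf on $P_k$ shows that $k$ is present for an Insert and absent for a Delete. For a failed CAS, this holds because every change to a trie leaf flips its bit.

(b) The timing follows from Definition 4 and (B2). The claim about the stack is immediate for the trie, and is Lemma 3 for Part 2. Suppose the update changes the BST, and let $x$ be the top of its stack. The change removes all Nodes below $x$ on $P_k(s-1)$, so those below $x$ on $P_k(s)$ joined at $s$. Those above $x$ form a subsequence of the rest of the stack, by Lemma 3 and Observation 2. ∎

### 4.2 Linearization Respects Real-Time Order

We need two properties of Refresh. A Refresh is *successful* if its CAS succeeds.

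**Lemma 6.**

(a) *Some successful Refresh($x$) runs entirely within any completed double refresh of $x$.*

(b) *Suppose step $t$ is the CAS of a successful Refresh($x$) and $x\in T_t$. Let $r$ be the time of its last read into $v_L$. At time $r$, $x$ was in the tree and $v_L$ was the Version of its left child. Moreover, $x.version$ is constant from time $r$ to time $t-1$. The same holds for $v_R$ and the right child.*

*Proof.* Every Version installed is new, so $x.version$ does not change between lines 1 and 5 of a successful Refresh. This proves that it is constant in (b).

For (a), if both calls fail, then $x.version$ changes during each of them. The Refresh that changes it during the second call must have executed line 1 after the change during the first.

For the rest of (b), $x$ was in the tree before the Refresh began, by Lemma 3, and hence throughout the Refresh. Changing a child pointer removes the old child from the tree permanently. Since the reads of $x.left$ before and after $r$ agree, the pointer had the same value at $r$. ∎

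Now fix $k\in U$ and write $P$ for $P_k$. The *read time* of a Refresh($x$) is the time of its last read into $v_L$ if $k<x.key$, and into $v_R$ otherwise. The following definition is the centre of the proof.

**Definition 7.** Each Node $x$ on $P(t)$ has a *stamp* $\sigma_t(x)\le t$. If $x$ is internal, $\sigma_t^+(x)$ denotes the stamp at time $t$ of the next Node on $P(t)$. Stamps are defined by induction on $t$, using the first rule that applies.

1. If $x$ is a leaf or joins $P$ at time $t$, then $\sigma_t(x)=t$.
2. If step $t$ is the CAS of a successful Refresh($x$) with read time $r$, and $x$ is on $P(r)$, then $\sigma_t(x)=\sigma_r^+(x)$.
3. Otherwise, $\sigma_t(x)=\sigma_{t-1}(x)$.

**Invariant 8.** *Stamps are non-decreasing from the top of $P(t)$ to the bottom. While $x$ is on $P$, neither $\sigma(x)$ nor, for internal $x$, $\sigma^+(x)$ ever decreases.*

*Proof.* Initially all stamps are 0. Assume the claims hold up to time $t-1$. If Rule 2 applies to $x$ at $t$, then $x$ has kept its stamp since $r$, by Lemma 6(b). The induction hypothesis gives

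$$\sigma_{t-1}(x)=\sigma_r(x)\;\le\;\sigma_r^+(x)\;\le\;\sigma_{t-1}^+(x).$$

So Rule 2 raises one entry of the list of stamps to at most the next entry. By Observation 2, the only other possible changes are deleting entries, raising the leaf's entry to $t$, and appending copies of $t$. All old entries are less than $t$. Hence the list stays sorted, and neither a surviving entry nor the entry following it decreases. ∎

Next we show that Propagate raises the root's stamp far enough.

**Lemma 9.** *When an update on $k$ with base point $s$ completes Propagate, the stamp of Root is at least $s$.*

*Proof.* Let $x_1,\dots,x_m=Root$ be the internal Nodes of $P(s)$ that joined before $s$, from bottom to top. By Lemma 5(b), the update double refreshes them in this order after time $s$. We show by induction on $i$ that if $x_i$ is still on $P$ when its double refresh ends, then its stamp is at least $s$. By Invariant 8, a stamp that has reached $s$ never falls below $s$.

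Take the successful Refresh($x_i$) given by Lemma 6(a), and let $r>s$ be its read time. Since $x_i$ is on $P$ from time $s$ to the end of the double refresh, Rule 2 gives it the stamp $\sigma_r(y)$, where $y$ follows $x_i$ on $P(r)$.

If $y$ is a leaf or joined at or after $s$, then $\sigma_r(y)\ge s$ by Rule 1. Otherwise $y$ was already below $x_i$ on $P(s)$, so $y=x_j$ for some $j<i$. Its double refresh ended before $r$, and the induction hypothesis gives $\sigma_r(y)\ge s$. ∎

Let $\tau_k(t)$ be the stamp of *Root* for key $k$ at time $t$. We choose the following linearization points.

- An update on $k$ with base point $s$ is linearized at the first time $t$ with $\tau_k(t)\ge s$.
- A query is linearized when it reads $Root.version$.

Updates with the same linearization point are placed in base order, ahead of any query there. Pending operations without a linearization point are omitted.

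Since $\tau_k(t)\le t$, an update is linearized no earlier than its base point, and hence no earlier than its invocation. By Lemma 9, a completed update is linearized before it returns. So the linearization respects real-time order.

### 4.3 Linearization Is Consistent with Responses

We first check that Version trees are well formed, and that a key cannot appear in a Node's Version tree before the Node joins the key's search path.

**Invariant 10.** *For each $x\in T_t$, the tree rooted at $x.version$ is a correctly augmented BST. If a key $j$ appears anywhere in it, then $x$ is on $P_j(t)$.*

*Proof.* We use induction on $t$. The claim is clear for leaves. It holds when $x$ enters the tree, because $T_t$ is a BST. By Observation 2, it persists while $x.version$ is unchanged.

Suppose step $t$ is the CAS of a successful Refresh($x$). If $j$ appears in the tree of $v_L$, then $x$'s left child was on $P_j$ when $v_L$ was read, by Lemma 6(b) and the induction hypothesis. So $j<x.key$, and $x$ was on $P_j$ and still is. Likewise, if $j$ appears in the tree of $v_R$, then $j\ge x.key$ and $x$ is on $P_j(t)$. The remaining key is $x.key$, whose search path contains $x$. Finally, line 4 computes the extra fields from children that are correctly augmented and immutable. ∎

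The last invariant shows that stamps have their intended meaning. Again, $k$ is fixed.

**Invariant 11.** *For each $x$ on $P(t)$, the Version of $x$ at time $t$ contains $k$ if and only if $k\in S_{\sigma_t(x)}$.*

*Proof.* Suppose step $t$ is the CAS of a successful Refresh($x$) with read time $r$. Let $y$ be the child of $x$ on $k$'s side at time $r$. The installed tree is a BST by Invariant 10, so Lemma 6(b) gives:

$(*)$ The installed Version contains $k$ if and only if $y$'s Version did at time $r$.

We now use induction on $t$, with one case for each rule of Definition 7.

*Rule 1.* If $x$ is a leaf or enters the tree at time $t$, its Version tree is a copy of its subtree. That subtree includes the last Node of $P(t)$, so the claim follows from the definition of $S_t$. Otherwise $x$ was in $T_{t-1}$ but not on $P(t-1)$. Its Version, which step $t$ does not change, does not contain $k$ by Invariant 10. Also $k\notin S_t$ by Observation 2.

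*Rule 2.* Here $y$ follows $x$ on $P(r)$, and $\sigma_t(x)=\sigma_r(y)$. Apply $(*)$ and the induction hypothesis for $y$ at time $r$.

*Rule 3.* The stamp is unchanged. The Version is also unchanged, unless step $t$ is the CAS of a successful Refresh($x$) with $x$ not on $P(r)$. In that case neither $x$ nor $y$ was on $P(r)$, so neither of their Versions contained $k$ at time $r$, by Invariant 10. By Lemma 6(b) and $(*)$, $x$'s Version lacks $k$ both before and after the CAS. ∎

*Proof of linearizability in Theorem 1.* Fix $k\in U$. Since $\tau_k$ is non-decreasing, the updates on $k$ linearized by time $t$ are exactly those with base points at most $\tau_k(t)$, and they are linearized in base order. In a sequential execution, updates on other keys affect neither their responses nor the membership of $k$.

By Lemma 5(a), these updates therefore receive the correct responses, and they leave $k$ in the set exactly when $k\in S_{\tau_k(t)}$. By Invariant 11, this is exactly when $Root.version$ contains $k$ at time $t$.

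This holds for every $k$. Together with Invariant 10, it shows that a query reads a correctly augmented BST for precisely the set produced by the updates linearized before it. That tree is immutable, so the sequential code returns the correct answer. ∎

## 5 Complexity and Extensions

### 5.1 Step Complexity

We now prove the remaining claims of Theorem 1. A query performs one read followed by its sequential code. A trie update performs $\log_2N$ double refreshes of $O(1)$ steps each, and a trie snapshot has height $\log_2N$.

Erasing the augmentation's steps from an execution of the BST leaves an execution of [3]. Each double refresh can be charged to a push in that execution, apart from repetitions of the loops on lines 2 and 3. An iteration is repeated only if a child pointer changes during it, and we charge it to the update that caused the change. By (B2) an update causes at most one change, which interrupts at most $c$ iterations. So the bound of (B3) is preserved. Lock-freedom follows, since finitely many operations can take only finitely many steps.

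To bound the height of a BST snapshot, we claim that every Node $x$ in the tree satisfies

$$\mathrm{depth}(x)+\mathrm{height}(x.version)\le h.$$

This holds when $x$ enters the tree, and depths never increase. A Refresh installs a Version one level taller than the Version of some child, and that child was one level deeper than $x$ when its Version was read (Lemma 6(b)). So the inequality is preserved. At *Root*, it says that snapshots have height at most $h$. This completes the proof of Theorem 1. ∎

### 5.2 Faster Queries

Fatourou and Ruppert also describe a variant whose order-statistic queries take $O(\log n)$ steps on a set of size $n$. We can treat it as one more augmentation. The extra field of a Version is an immutable red-black tree, with subtree sizes, of the keys that the Version contains. It is computed by joining the children's red-black trees [9], using path copying [2].

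At Nodes in the tree, Invariant 10 supplies the ordering that a join requires. Theorem 1 then gives linearizability and the query bound. Note that line 4 must still allocate a new object, as Lemma 6 requires. The pseudocode in Appendix B of [4] reuses one child's root when the other child is empty, and should copy it instead.

A join takes logarithmic time, so the cost of updates depends on the sizes of the trees joined. Following [4], let $\hat n\ge2$ bound the size of the set in every linearization of every prefix of the execution. We claim that the Version of any $x\in T_t$ contains at most $\hat n$ keys.

Take our linearization up to time $t$. For each key $k$ that the Version contains, $x$ is on $P_k(t)$ by Invariant 10, and it has a stamp $s_k\ge\tau_k(t)$ for $k$. Append, in base order, the updates on $k$ with base points in $(\tau_k(t),s_k]$. These are pending at time $t$ by Lemma 9, so the result is another linearization of the prefix. By Invariant 11, its final set includes every such $k$, which proves the claim.

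Trie updates therefore take $O(\log N\log\hat n)$ steps. In the BST, the claim does not cover joins at removed Nodes, so we add a test that skips them. Before a Node is removed, the algorithm of [3] marks it with a record naming its parent. It has been removed exactly when it is marked and is no longer a child of that parent. A Refresh can check this with $O(1)$ reads just before line 4, and return if it holds. Section 4 relies only on refreshes of Nodes still in the tree, so it is unaffected. With this test, BST updates take $O((h+c)\log\hat n)$ amortized steps.

## 6 Future Work

Invariant 8 depends on Nodes joining a search path only at the bottom. Rotations, such as those in the balanced tree of [10], put new Nodes in the middle of a path. It would be interesting to know whether such a Node can always be given a stamp between those of its neighbours, which might yield an equally short proof for that tree. Since stamps are numbers defined by three local rules, the proof may also be a convenient starting point for mechanical verification.
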